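\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\renewcommand{\theenumi}{{\upshape(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Et}[1]{\mathbf{Stack}_{\mathrm{\acute{e}t}/#1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{\'Etale pushouts of stacks by stackification}
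\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rydh's theorem that an open immersion and an
\'etale morphism of algebraic stacks have an algebraic pushout. We form the
pushout on $T$-points, where it is a disjoint union of two groupoids, and
then stackify. No representability, finiteness or separation hypotheses are
needed. We also recover his two companion theorems: \'etale neighborhoods are
pushouts, and $2$-sheaves glue along them.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a scheme $X$ is the union of two open subschemes $U$ and $X'$
with intersection $U'$. The morphisms $T\to X$ that land in one of the two
pieces form the set
\begin{equation}\label{E:formula}
P(T)=U(T)\sqcup\bigl(X'(T)\setminus U'(T)\bigr),
\end{equation}
and $X$ is the sheafification of $P$. The right-hand side still makes sense
when $U$ and $X'$ are algebraic stacks and $U'\to U$ is an arbitrary \'etale
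morphism. We show that its stackification is then algebraic, and use this to
reprove the main theorems of Rydh's paper~\cite{rydh}.

The theorems concern $2$-commutative squares of algebraic stacks
\begin{equation}\label{E:square}
\vcenter{\xymatrix{U'\ar[r]^{j'}\ar[d]_{f_U} & X'\ar[d]^f\\
U\ar[r]_j & X.}}
\end{equation}
Call such a square \emph{distinguished} if it is cartesian, $j$ is an open
immersion, and $f$ is an \emph{\'etale neighborhood} of $X\setminus U$, that
is, $f$ is \'etale and restricts to an isomorphism over
$(X\setminus U)_\red$. \'Etale morphisms need not be representable. We keep
the lettering of~\cite{rydh}. The central result is Theorem~\ref{T:C}.

\begin{theoremalpha}[Descent]\label{T:A}
If the square \eqref{E:square} is distinguished and $\F$ is a $2$-sheaf of
categories on the stacks \'etale over $X$, then
$\F(X)\to\F(U)\times_{\F(U')}\F(X')$ is an equivalence.
\end{theoremalpha}

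\begin{theoremalpha}[Distinguished squares are pushouts]\label{T:B}
Every distinguished square is cocartesian in the $2$-category of algebraic
stacks.
\end{theoremalpha}

\begin{theoremalpha}[Existence]\label{T:C}
Any open immersion $j'\colon U'\to X'$ and any \'etale morphism
$f_U\colon U'\to U$ of algebraic stacks have a pushout $X$ in the
$2$-category of algebraic stacks, and the square \eqref{E:square} so obtained
is distinguished. Moreover:
\begin{enumerate}
\item\label{C:bc} The square remains cocartesian after any base change
$S\to X$.
\item\label{C:repr} $f$ is representable whenever $f_U$ is.
\item\label{C:qs} $j$ is quasi-compact whenever $j'$ is. In that case, $X$ is
quasi-separated whenever $U$ and $X'$ are.
\item\label{C:sep} $\Delta_X$ is separated whenever $\Delta_U$ and
$\Delta_{X'}$ are separated and $f_U$ is representable.
\item\label{C:space} $X$ is an algebraic space whenever $U$ and $X'$ are.
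\end{enumerate}
\end{theoremalpha}

In~\cite[\S3]{rydh} the pushout is built from a presentation of $X'$, as a
moduli stack of groupoids that present \'etale neighborhoods of the test
scheme. Most of the work goes into computing fiber products over that stack.
The computation uses Theorem~\ref{T:B}, which is deduced from
Theorem~\ref{T:A} and the theory of $2$-sheaves. Rydh also indicates a
construction through quotients in $2$-stacks, with a reference
to~\cite[2.5.1]{romagny}. Later papers treat flat
neighborhoods~\cite{hall-rydh} and pushouts along closed
immersions~\cite{ahhr}. We know of no other published proof of
Theorem~\ref{T:C}.

With formula~\eqref{E:formula}, the fiber products can be read off. On
$T$-points, $X'\to P$ is the disjoint union of $f_U$ and an equivalence. Its
diagonal is therefore the disjoint union of $\Delta_{f_U}$ and an
equivalence, and stackification preserves diagonals. So $X'\times_XX'$ is
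again given by the formula, for a simpler \'etale morphism, and an induction
finishes the proof. The moduli stack, $2$-sheaves and $2$-stacks are not
needed, and Theorem~\ref{T:B} becomes a corollary of the construction.

Two ideas are borrowed. The induction on diagonals is Rydh's
\cite[\S3]{rydh}; diagonals and sections of such squares were used earlier by
Moret-Bailly~\cite[2.5]{moret-bailly}, and the diagonal square also occurs
in Voevodsky's cd-structures~\cite{voevodsky}. Secondly, it is a standard
method in topos theory to study a pushout along a monomorphism on sections
and then apply a left exact localization. For higher topoi
see~\cite[\S4.1]{clough}, and for related results
see~\cite[App.~A]{sattler-vezzosi} and~\cite[Lem.~5.2]{warn}. For smooth
schemes, distinguished squares are shown to be pushouts of sheaves
in~\cite[\S3, Lem.~1.6]{morel-voevodsky}. None of these results is used below.

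\subsection*{Outline}
Section~\ref{S:lemmas} contains two elementary lemmas. In
Section~\ref{S:pushout} we construct the pushout and deduce
Theorem~\ref{T:B}. Properties \ref{C:bc}--\ref{C:space} are checked in
Section~\ref{S:properties}, and Theorem~\ref{T:A} is proved in
Section~\ref{S:descent}. Appendix~\ref{A:conventions} fixes conventions and
states the foundational facts (S1)--(S5) that we use. The d\'evissage results
of~\cite{rydh} do not depend on the construction of pushouts, and we do not
revisit them.

\section{Two lemmas on \'etale morphisms}\label{S:lemmas}

This section gives a test for algebraicity and a test for isomorphisms. Both
are well known. Throughout the paper, $k$ ranges over algebraically closed
fields.

\begin{lemma}\label{L:algebraic}
Let $p\colon Y\to X$ be a morphism of stacks such that every object of $X$
lifts locally to $Y$. Suppose that $Y$ and $Y\times_XY$ are algebraic and
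that both projections $Y\times_XY\to Y$ are \'etale. Then $X$ is algebraic
and $p$ is \'etale and surjective.
\end{lemma}
\begin{proof}
Choose a scheme $V$ and a smooth surjection $V\to Y$. The stack
\[
Q=V\times_XV=V\times_Y(Y\times_XY)\times_YV
\]
is algebraic, and both its projections to $V$ are smooth. Its objects have no
non-trivial automorphisms, because those of $V$ have none. So $Q$ is an
algebraic space by (S2). The morphism $[V/Q]\to X$ is fully faithful and
locally essentially surjective, hence an isomorphism. By (S3), $X$ is
algebraic and $V\to X$ is smooth and surjective. In particular $p$ is
surjective. The pull-back of $p$ to $V$ is $V\times_Y(Y\times_XY)\to V$,
which is \'etale.
\end{proof}

\begin{definition}
The \emph{height} of a morphism of stacks $g$ is the least $n\geq0$ such that
its $n$th iterated diagonal is an isomorphism, the $0$th diagonal being $g$
itself.
\end{definition}

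The height is at most $3$, since the first three diagonals of a functor of
groupoids are faithful, fully faithful and an equivalence, respectively. Base
change does not increase the height. If $g$ is not an isomorphism, then
$\Delta_g$ has smaller height than $g$.

\begin{lemma}\label{L:points}
An \'etale morphism $g\colon A\to B$ of algebraic stacks is an isomorphism if
$A(k)\to B(k)$ is an equivalence for all $k$.
\end{lemma}
\begin{proof}
The diagonal $\Delta_g$ satisfies the same hypotheses, so by induction on the
height it is an isomorphism. Thus $g$ is a surjective \'etale monomorphism,
hence an isomorphism by (S4).
\end{proof}

\begin{remark}\label{R:points}
Let $f\colon X'\to X$ be \'etale, let $U\subseteq X$ be open and put
$U'=f^{-1}(U)$. The lemma, applied over $(X\setminus U)_\red$, shows that $f$
is an \'etale neighborhood of $X\setminus U$ exactly when
$X'(k)\setminus U'(k)\to X(k)\setminus U(k)$ is an equivalence for all $k$.
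\end{remark}

\section{Construction of the pushout}\label{S:pushout}

Here we prove the first assertion of Theorem~\ref{T:C}, and then
Theorem~\ref{T:B}. We start from the following observation. If $H$ is a full
subgroupoid of a groupoid $G$ and is closed under isomorphisms, then
$G=H\sqcup(G\setminus H)$, where $G\setminus H$ is the full subgroupoid on
the remaining objects.

\begin{construction}\label{K:P}
Let $j'$ and $f_U$ be as in Theorem~\ref{T:C}. Replace $U'$ by its essential
image in $X'$, and then each of the three stacks $Y$ by the equivalent stack
$T\mapsto\Hom(\Sch/T,Y)$. The three stacks are now strict functors from
$\Sch^{\mathrm{op}}$ to groupoids, and $j'$ and $f_U$ commute strictly with
pull-back. We have
\begin{align*}
X'(T)&=U'(T)\sqcup\bigl(X'(T)\setminus U'(T)\bigr),\\
\intertext{and we put}
P(T)&=U(T)\sqcup\bigl(X'(T)\setminus U'(T)\bigr).
\end{align*}
This is the pushout of $U(T)\leftarrow U'(T)\to X'(T)$ in the ordinary
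category of groupoids, so it is a strict functor of $T$. Explicitly, the
pull-back in $P$ of $x\in X'(T)\setminus U'(T)$ along $S\to T$ is $f_U(x|_S)$
if $x|_S\in U'(S)$, and is $x|_S$ otherwise. Let $j\colon U\to P$ be the
inclusion and let $f\colon X'\to P$ be $f_U\sqcup\id$. We use the same letters
for the induced morphisms to the stackification $P^a$.
\end{construction}

\begin{lemma}\label{L:universal}
For every stack $W$, algebraic or not, the functor
\[
\Hom(P^a,W)\to\Hom(U,W)\times_{\Hom(U',W)}\Hom(X',W)
\]
is an equivalence.
\end{lemma}
\begin{proof}
By (S1) we may replace $P^a$ with $P$, and we may take $W$ to be strict. A
morphism $g\colon P\to W$ consists of functors $g_T\colon P(T)\to W(T)$ and,
for each $t\colon S\to T$, an isomorphism $g_St^*\cong t^*g_T$, subject to the
usual identities. These data and identities, and those for $2$-morphisms,
involve only functors with source some $P(T)$ and transformations between
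them. Such a functor or transformation is the same as one on $U(T)$ and one
on $X'(T)$ that agree on $U'(T)$. Hence $\Hom(P,W)$ is the full subgroupoid
of those triples $(g_U,\,g',\,\varphi\colon g_Uf_U\Rightarrow g'j')$ in which
$\varphi$ is an identity.

Given an arbitrary triple, put $\theta_x=\varphi_x$ for objects $x$ of $U'$
and $\theta_x=\id_{g'(x)}$ for all other objects of $X'$. Conjugating $g'$ by
the $\theta_x$ gives a morphism $g''\colon X'\to W$ with $g''j'=g_Uf_U$. Then
$(\id,\theta)$ is an isomorphism from $(g_U,g'',\id)$ to $(g_U,g',\varphi)$.
\end{proof}

To prove that $P^a$ is algebraic, we use only the following property of $P$.

\begin{definition}
Let $f\colon X'\to P$ be a morphism of presheaves of groupoids, let
$U\subseteq P$ be a full subpresheaf closed under isomorphisms, and let
$f_U\colon U'=f^{-1}(U)\to U$ be the restriction of $f$. We say that $f$ is
\emph{trivial off $U$} if $X'(T)\setminus U'(T)\to P(T)\setminus U(T)$ is an
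equivalence for every scheme $T$.
\end{definition}

\begin{proposition}\label{P:algebraic}
Let $f\colon X'\to P$ be trivial off $U$. Suppose that $U$, $U'$ and $X'$ are
algebraic stacks, that $j'\colon U'\to X'$ is an open immersion and that
$f_U$ is \'etale. Then $X=P^a$ is algebraic and $X'\amalg U\to X$ is \'etale
and surjective.
\end{proposition}
\begin{proof}
We use induction on the height of $f_U$. If $f_U$ is an isomorphism, then so
is $f$, and $X=X'$. Assume that the height is positive. Stackification
commutes with fiber products, so
\begin{equation}\label{E:products}
U\times_XU=U,\qquad U\times_XX'=U',\qquad X'\times_XX'=(X'\times_PX')^a.
\end{equation}

On $T$-points, $f$ is the disjoint union of $f_U$ and an equivalence. The
diagonal of an equivalence is an equivalence, so
$\Delta_f\colon X'\to X'\times_PX'$ is trivial off $U'\times_UU'$. Its
restriction over $U'\times_UU'$ is $\Delta_{f_U}$, which is \'etale and has
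smaller height than $f_U$. By induction, $X'\times_XX'$ is algebraic and
\begin{equation}\label{E:cover}
X'\amalg(U'\times_UU')\to X'\times_XX'
\end{equation}
is \'etale and surjective.

On the two parts of this cover, the $i$th projection $X'\times_XX'\to X'$
becomes $\id_{X'}$ and $j'\circ\mathrm{pr}_i$. These are \'etale, so the
projection is \'etale. Put $Y=X'\amalg U$. By~\eqref{E:products},
\[
Y\times_XY=(X'\times_XX')\amalg U'\amalg U'\amalg U,
\]
which is algebraic and \'etale over $Y$ by either projection. Every object of
$X$ comes locally from $P$, and hence from $X'$ or from $U$. Now apply
Lemma~\ref{L:algebraic}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{T:C}]
Let $P$ be as in Construction~\ref{K:P} and put $X=P^a$. This is the pushout
by Lemma~\ref{L:universal}. By Proposition~\ref{P:algebraic}, it is algebraic
and $f$ and $j$ are \'etale. By~\eqref{E:products}, which holds for any
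height, the square is cartesian and $j$ is a monomorphism, hence an open
immersion. Every covering of $\Spec k$ has a section, so stackification does
not change $k$-points:
\begin{equation}\label{E:points}
X(k)=U(k)\sqcup\bigl(X'(k)\setminus U'(k)\bigr).
\end{equation}
Thus $f$ is an \'etale neighborhood of $X\setminus U$ by
Remark~\ref{R:points}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Given a distinguished square~\eqref{E:square}, let $\widetilde X$ be the
pushout of $j'$ and $f_U$ just constructed. The induced morphism
$\widetilde X\to X$ is \'etale, because it becomes \'etale on the \'etale
cover $X'\amalg U$ of $\widetilde X$. It is an equivalence on $k$-points,
by~\eqref{E:points} for $\widetilde X$ and Remark~\ref{R:points} for $X$. By
Lemma~\ref{L:points} it is an isomorphism.
\end{proof}

\section{Properties of the pushout}\label{S:properties}

In this section $X=P^a$ is the pushout, and we verify
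\ref{C:bc}--\ref{C:space}. The arguments for base change and for the
quasi-compactness of $j$ and $\Delta_X$ follow~\cite[\S\S2--3]{rydh}.

The separation conditions concern $\Delta_X$ and its diagonal, which is the
unit section $e_X\colon X\to I_X$ of the inertia stack. We study the latter
through the cartesian square
\begin{equation}\label{E:inertia}
\vcenter{\xymatrix{U\amalg I_{X'/X}\ar[r]\ar[d] & X\ar[d]^{e_X}\\
I_U\amalg I_{X'}\ar[r] & I_X.}}
\end{equation}
The bottom arrow is surjective by~\eqref{E:points}. It is also \'etale:
$I_U\to I_X$ is a base change of $j$, and the two arrows
$I_{X'}\to I_X\times_XX'\to I_X$ are base changes of $\Delta_f$ and of $f$.

\begin{proof}[End of the proof of Theorem~\ref{T:C}]
\ref{C:bc}: A base change of a distinguished square is distinguished by
Remark~\ref{R:points}, so it is cocartesian by Theorem~\ref{T:B}.

\ref{C:repr} and \ref{C:space}: A morphism is faithful exactly when its
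second diagonal is an isomorphism, so stackification preserves faithfulness.
Formula~\eqref{E:formula} shows that $X'\to P$ is faithful in
case~\ref{C:repr}, and that $P\to\Spec\mathbb Z$ is faithful in
case~\ref{C:space}. Both claims follow from (S2).

\ref{C:sep}: By~\ref{C:repr} we have $I_{X'/X}=X'$. The left arrow
of~\eqref{E:inertia} is then $e_U\amalg e_{X'}$, which is a closed immersion.
By (S5), so is $e_X$.

\ref{C:qs}: We use (S5) throughout. The pull-back of $j$ to $X'\amalg U$ is
$j'\amalg\id_U$, so $j$ is quasi-compact. Now suppose also that $\Delta_U$,
$\Delta_{X'}$, $e_U$ and $e_{X'}$ are quasi-compact.

To treat $\Delta_X$, cover $X\times X$ by $U\times X$, $X\times U$ and
$X'\times X'$. Over $U\times X$ the diagonal becomes
$(\id\times j)\circ\Delta_U$, which is quasi-compact, and $X\times U$ is
symmetric. Over $X'\times X'$ it becomes $X'\times_XX'\to X'\times X'$.
By~\eqref{E:points}, the source is covered by $X'$ and $U'\times_UU'$. The
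first maps to $X'\times X'$ by $\Delta_{X'}$, and the second by a base change
of $\Delta_U$ followed by $j'\times j'$. Hence $\Delta_X$ is quasi-compact.

To treat $e_X$, it suffices by~\eqref{E:inertia} to show that
$I_{X'/X}\to I_{X'}$ is quasi-compact. By~\eqref{E:points}, the source is
covered by $X'$ and $I_{U'/U}$. The first maps to $I_{X'}$ by $e_{X'}$. The
second maps by $I_{U'/U}\to I_{U'}\to I_{X'}$, which is a base change of
$e_U$ followed by a base change of $j'$. Hence $e_X$ is quasi-compact, and
$X$ is quasi-separated.
\end{proof}

\section{Descent along distinguished squares}\label{S:descent}

It remains to prove Theorem~\ref{T:A}, which has not been used so far. The
same induction applies.

\begin{proof}[Proof of Theorem~\ref{T:A}]
We use induction on the height of $f$, for all squares and all $\F$ at once.
If $f$ is an isomorphism there is nothing to prove. For $Y$ \'etale over $X$,
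let $Y_U$, $Y'$ and $Y'_U$ be its pull-backs to $U$, $X'$ and $U'$, and
consider
\[
\Phi_Y\colon\F(Y)\to\G(Y):=\F(Y_U)\times_{\F(Y'_U)}\F(Y').
\]
Base change preserves coverings, and the formation of descent data commutes
with fiber products of categories. So $\G$ is a $2$-sheaf. The descent data
for the covering $\{U\to X,\,X'\to X\}$ involve only stacks over $U$ or over
$X'$. It therefore suffices to show that $\Phi_Y$ is an equivalence when
$Y\to X$ lifts to $U$ or to $X'$.

In the first case $Y_U=Y$ and $Y'_U=Y'$, and the claim is clear. In the
second case $Y'\to Y$ has a section $s$ that is a base change of $\Delta_f$.
Thus $s$ is \'etale and has smaller height than $f$. By
Remark~\ref{R:points}, it is an \'etale neighborhood of $Y'\setminus Y'_U$. In
the diagram
\[
\xymatrix{\F(Y)\ar[r]\ar[d] & \F(Y')\ar[r]^{s^*}\ar[d] & \F(Y)\ar[d]\\
\F(Y_U)\ar[r] & \F(Y'_U)\ar[r]^{s^*} & \F(Y_U)}
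\]
the right square is cartesian by induction, applied to the restriction of
$\F$ to $\Et{Y'}$. The outer rectangle is cartesian because its horizontal
arrows are equivalences. Hence the left square is cartesian, which says that
$\Phi_Y$ is an equivalence.
\end{proof}

\appendix
\section{Conventions and standard facts}\label{A:conventions}

By a presheaf of groupoids we mean a category fibered in groupoids over
$\Sch$. Equivalences of these are called isomorphisms. Fiber products and
pushouts are $2$-categorical unless stated otherwise. We write $\sqcup$ for
disjoint unions of groupoids and $\amalg$ for disjoint unions of stacks.

Stacks and algebraic stacks are those of~\cite{stacks}, with the fppf
topology and no separation axioms. The \'etale topology, used in~\cite{rydh},
gives the same algebraic stacks~\cite[Tag~076U]{stacks}. An algebraic stack
$X$ is quasi-separated if $\Delta_X$ and $e_X$ are quasi-compact. A morphism
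is \'etale if it is flat and locally of finite presentation and its diagonal
is \'etale. We write $\Et{X}$ for the $2$-category of algebraic stacks
\'etale over $X$. A $2$-sheaf on it is a pseudofunctor
$\F\colon(\Et{X})^{\mathrm{op}}\to\Cat$ such that, for every jointly
surjective family $\{Y_i\to Y\}$, the functor from $\F(Y)$ to the category of
descent data is an equivalence.

We use the following facts.

\begin{itemize}
\item[(S1)] Every presheaf of groupoids $P$ has a stackification $P\to P^a$.
Objects of $P^a$ come locally from $P$, and the sheaves of isomorphisms in
$P^a$ are the sheafifications of the presheaves of isomorphisms in $P$. For
every stack $W$, the functor $\Hom(P^a,W)\to\Hom(P,W)$ is an equivalence.
Stackification commutes with fiber products
\cite[Tags~02ZP, 0436, 04Y1]{stacks}.
\item[(S2)] An algebraic stack whose objects have no non-trivial
automorphisms is an algebraic space~\cite[Tag~04SZ]{stacks}. Hence a morphism
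of algebraic stacks is representable exactly when it is faithful.
\item[(S3)] If $Q\rightrightarrows V$ is a smooth groupoid in algebraic
spaces, then $[V/Q]$ is algebraic and $V\to[V/Q]$ is smooth and
surjective~\cite[Tag~04TK and its proof]{stacks}.
\item[(S4)] \'Etale morphisms are stable under composition, base change and
passage to the diagonal. Being \'etale is smooth-local on the target and
\'etale-local on the source. An \'etale monomorphism is an open immersion,
cf.~\cite[Thm.~17.9.1]{ega}.
\item[(S5)] Being quasi-compact, or a closed immersion, can be checked after
a surjective \'etale base change. If $A'\to A$ is surjective and the composite
$A'\to A\to B$ is quasi-compact, then $A\to B$ is quasi-compact.
\end{itemize}

\end{document}
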